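\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb R)}

\title{Necessary and Sufficient Conditions for Mesoscopic Edge Universality\\ of Orthogonal Polynomial Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
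We characterise the orthogonal polynomial ensembles whose mesoscopic linear statistics at an edge satisfy the universal Central Limit Theorem (CLT). One characterisation uses only the variance, and another uses the three-term recurrence. They contain the theorems of Liu for slowly varying recurrence coefficients. At a hard edge we obtain the CLT from a purely local hypothesis on the measure, and we find the exact range of scales. At a soft edge we obtain it for every convex potential, with no smoothness assumption. The test functions range over the Besov space $\dot B^{1/2}_{2,1}$, which is optimal in the Besov scale. This rests on a variance bound that holds for all orthogonal polynomial ensembles with an absolute constant.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mu_n$ be a positive measure on $\R$ with finite moments and more than $n$ points in its support. Its orthogonal polynomial ensemble (OPE) is the law of $n$ random points with distribution proportional to
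\[
\prod_{i<j}(x_i-x_j)^2\,d\mu_n(x_1)\cdots d\mu_n(x_n).
\]
Eigenvalues of unitarily invariant random matrices and sections of random tilings are the standard examples. We study the linear statistics
\[
X_f^{(n)}=\sum_{i=1}^n f\Big(\frac{x_i-x_0}{\ell_n}\Big),
\]
where $\ell_n>0$ is the scale and the centre $x_0$ may depend on $n$. The scale is mesoscopic when the window of size $\ell_n$ is small but holds many points. We treat left edges, since right edges follow by reflection. The universal variances are
\begin{equation}\label{eq:sigma}
\sigma_f^2=\frac1{8\pi^2}\iint_{\R^2}\Big(\frac{f(x^2)-f(y^2)}{x-y}\Big)^2dx\,dy\quad\text{(edge)},\qquad
\sigma_f^2=\frac1{4\pi^2}\iint_{\R^2}\Big(\frac{f(x)-f(y)}{x-y}\Big)^2dx\,dy\quad\text{(bulk)}.
\end{equation}

For a real function $f$ with integrable Fourier transform, let $f_j$ be the part of $f$ with frequencies $2^j\le|\xi|<2^{j+1}$. Put
\[
\|f\|_{(q)}=\Big(\sum_{j\in\mathbb Z}\big(2^{j/2}\|f_j\|_{L^2}\big)^q\Big)^{1/q},\qquad \B=\{f:\|f\|_{(1)}<\infty\}.
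\]
Thus $\B$ is the Besov space $\dot B^{1/2}_{2,1}$. It contains $H^{1/2+\delta}(\R)$ for every $\delta>0$, and in particular $C_c^1(\R)$. We say that the \emph{edge CLT} or the \emph{bulk CLT} holds if
\[
X_f^{(n)}-\E X_f^{(n)}\to\mathcal N(0,\sigma_f^2)\quad\text{in distribution for every }f\in\B,
\]
with the corresponding variance from \eqref{eq:sigma}.

The edge variance appears in the work of Basor, Widom and Ehrhardt on the Airy and Bessel processes \cite{BW,BE}. For OPEs, Breuer and Duits \cite{BD16} proved a bulk CLT when the recurrence coefficients converge at a polynomial rate; see also \cite{BO,Of}. Lambert \cite{La} derived a bulk CLT from sine-kernel asymptotics with a polynomial error term. Bulk results for $\beta$-ensembles with smooth potentials are in \cite{BL,Pe}. Test functions in $H^{1/2+\delta}$ have been reached in the bulk for Wigner matrices \cite{LS} and for Gaussian $\beta$-ensembles \cite{Zh}.

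The closest work is that of Liu \cite{Liu}. He proved the edge limit for $f\in C_c^1$ and $\ell_n=n^{-\alpha}$ when the recurrence coefficients vary slowly, with two further conditions if $\alpha\ge2/3$. His applications include the modified Jacobi weights and the analytic strictly convex potentials. He asked for extensions to $f\in H^{1/2+\delta}$ and to convex potentials of class $C^{2+\varepsilon}$.

We replace these sufficient conditions by necessary and sufficient ones, and we obtain both extensions in a stronger form. We begin with two consequences that are easy to state.

\subsubsection*{Non-Varying Weights}

\begin{theorem}\label{thm:A}
Let $\mu_n=\mu$ have compact support, and let $\ell_n\to0$.
\begin{enumerate}
\item[(i)] Suppose that $\mu((x_0-\delta,x_0))=0$, and that on $[x_0,x_0+\delta]$ the measure has a density $w$ with $w(x_0+t)\sim ct^\gamma$ as $t\downarrow0$, where $c>0$ and $\gamma>-1$. Then the edge CLT holds whenever $n^2\ell_n\to\infty$.
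\item[(ii)] For Lebesgue almost every $x_0$ with $\frac{d\mu}{dx}(x_0)>0$, the bulk CLT holds whenever $n\ell_n\to\infty$.
\end{enumerate}
\end{theorem}

Away from $x_0$ the measure is arbitrary. It may be singular or have many gaps, and its recurrence coefficients need not converge.

\subsubsection*{Varying Weights}

Let $d\mu_n=e^{-nV}dx$, where $V:\R\to\R$ satisfies $V(x)/\log|x|\to\infty$ as $|x|\to\infty$. The equilibrium measure $\rho$ is the probability measure that minimises $\int V\,d\rho-\iint\log|x-y|\,d\rho\,d\rho$.

\begin{theorem}\label{thm:B}
Let $V$ be convex, and let $x_0$ be the left endpoint of the support of $\rho$. Then the edge CLT holds whenever $\ell_n\to0$ and $n^{2/3}\ell_n\to\infty$.
\end{theorem}

Here $V$ need not be differentiable. In both theorems the lower limit on $\ell_n$ is the microscopic scale of the classical ensembles.

\section{Statement of Results}

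\subsection{Orthonormal Polynomials and Recurrence Relations}

The orthonormal polynomials of $\mu_n$ satisfy
\[
xp_j=a_{j+1}p_{j+1}+b_jp_j+a_jp_{j-1},\qquad a_j>0.
\]
We suppress their dependence on the measure. For vectors in $\C^2$ write $\alpha\wedge\beta=\alpha_1\beta_2-\alpha_2\beta_1$. Let $\nu_n$ be the image of $\mu_n$ under $x\mapsto(x-x_0)/\ell_n$, and put
\[
\phi_n(x)=\sqrt{a_n/\ell_n}\begin{pmatrix}p_n(x_0+\ell_nx)\\p_{n-1}(x_0+\ell_nx)\end{pmatrix}.
\]
The rescaled points form a determinantal process with reference measure $\nu_n$ and Christoffel--Darboux kernel $K_n(x,y)=\phi_n(x)\wedge\phi_n(y)/(x-y)$. Define
\[
d\Lambda_n=(x-y)^2K_n(x,y)^2\,d\nu_n(x)\,d\nu_n(y),\qquad
M_n(z)=\int\frac{\phi_n\phi_n^T\,d\nu_n}{x-z}-\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The usual variance formula for projection kernels reads
\begin{equation}\label{eq:var}
\Var X_f^{(n)}=\frac12\iint\Big(\frac{f(x)-f(y)}{x-y}\Big)^2d\Lambda_n .
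\end{equation}

To treat both cases together, put $\Gamma=[0,\infty)$ and $s(z)=\sqrt{-z}$ (principal branch) at the edge. In the bulk put $\Gamma=\R$ and $s(z)=-i\operatorname{sgn}\Im z$. In either case let
\[
M_\Gamma=\tfrac12\diag(-s,1/s).
\]

\subsection{Results on General Ensembles}

\begin{theorem}\label{thm:var}
There is an absolute constant $C$ such that $\Var X_f^{(n)}\le C\|f\|_{(1)}^2$ for all $\mu_n$, $n$, $x_0$, $\ell_n$ and $f\in\B$.
\end{theorem}

\begin{theorem}\label{thm:crit}
For arbitrary $\mu_n$, $x_0$ and $\ell_n$, at the edge as well as in the bulk, the following are equivalent.
\begin{enumerate}
\item[(a)] The CLT holds.
\item[(b)] $\Var X_f^{(n)}\to\sigma_f^2$ for every $f\in C_c^\infty(\R)$.
\item[(c)] $\Var X_f^{(n)}\to0$ for every $f\in C_c^\infty(\R\setminus\Gamma)$, and
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\Lambda_n(I\times I)\ge\frac{|I|^2}{2\pi^2}\quad\text{for every compact interval }I\subset\Gamma.
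\end{equation}
\item[(d)] There are $A_n\in\SL$ with $A_nM_nA_n^T\to M_\Gamma$ locally uniformly on $\C\setminus\R$.
\end{enumerate}
\end{theorem}

Condition (c) asks only for a lower bound on $\Gamma$, and this can be checked on arbitrarily short intervals. The class $\B$ cannot be enlarged within the Besov scale.

\begin{proposition}\label{prop:sharp}
Suppose that the CLT holds and that every $\mu_n$ has finite support. For each $q>1$ there is a continuous $f$, supported in $[1,4]$ and with $\|f\|_{(q)}<\infty$, such that $X_f^{(n)}-\E X_f^{(n)}$ is not tight.
\end{proposition}

This applies to the Krawtchouk and Hahn ensembles of \cite{Liu}. With $q=2$ it shows that $\sigma_f<\infty$ is not enough under the hypotheses of that paper. We do not decide whether $\sigma_f<\infty$ is enough in Theorems~\ref{thm:A}(i) and~\ref{thm:B}.

\subsection{Results on Recurrence Coefficients}

Call a sequence $e_j\in\R^2$, $j\ge0$, \emph{admissible} if
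\[
a_{j+1}e_{j+1}+b_je_j+a_je_{j-1}=x_0e_j,\qquad a_j\,e_j\wedge e_{j-1}=1\qquad(j\ge1).
\]
For $k<n$ we read $\sum_{j=n}^{k-1}$ as $-\sum_{j=k}^{n-1}$.

\begin{theorem}\label{thm:rec}
The edge CLT holds if one can choose an admissible sequence for each $n$, and indices $k_n(t)\ge1$ for each $t\in\R$, such that
\begin{equation}\label{eq:rec}
\ell_n\sum_{j=n}^{k_n(t)-1}e_je_j^T\ \longrightarrow\ \int_0^t\begin{pmatrix}1&\tau\\\tau&\tau^2\end{pmatrix}d\tau .
\end{equation}
If every $\mu_n$ is determined by its moments, this condition is also necessary.
\end{theorem}

Roughly, the recurrence at $x_0$ must have one constant and one linear solution near the index $n$, up to signs and in mean square. For an explicit version put
\[
d_j=b_j-a_j-a_{j+1}-x_0 .
\]

\begin{corollary}\label{cor:rec}
Let $L_n\to\infty$, and suppose that for every $R$ the coefficients with $|j-n|\le RL_n$ exist when $n$ is large. Put $r_j=\ell_nL_n^2/a_j$, and let $S_j$ be any sequence with $S_{j+1}-S_j=d_j/(\ell_nL_n)$. The edge CLT holds if, for every $t\in\R$,
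\begin{equation}\label{eq:avg}
\frac1{L_n}\sum_{j=n}^{n+\lfloor tL_n\rfloor}r_j\to t,\qquad \frac1{L_n}\sum_{j=n}^{n+\lfloor tL_n\rfloor}r_jS_j^2\to0 .
\end{equation}
In particular it holds if $L_n=\sqrt{a_n/\ell_n}$ and, for every $R$,
\begin{equation}\label{eq:unif}
a_j/a_n\to1\quad\text{and}\quad d_j/\ell_n\to0\qquad\text{uniformly for }|j-n|\le RL_n .
\end{equation}
\end{corollary}

Section~\ref{sec:ex} shows that \eqref{eq:unif} already contains \cite[Theorems 2.1--2.3]{Liu}, and that $d_j=O(\ell_n)$ would not suffice.

\subsection{Results on Non-Varying Weights}

\begin{definition}
Let $\mu$ be a finite measure, let $x_0$ be in its support, and put $m(r)=\mu([x_0-r,x_0+r])$. Suppose that every sequence $r_k\downarrow0$ has a subsequence along which $\mu(x_0+r_k\,\cdot)/m(r_k)$ converges, in total variation on compact sets, to a measure $w\,dx$ with $w>0$ almost everywhere on $\Gamma$.

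If $\Gamma=\R$, we call $x_0$ a \emph{tame bulk point}. If $\Gamma=[0,\infty)$ and $\mu((x_0-\delta,x_0))=0$ for some $\delta>0$, we call $x_0$ a \emph{tame edge}.
\end{definition}

The limit $w$ may depend on the subsequence. Power laws, with or without logarithmic factors, are tame.

\begin{theorem}\label{thm:hard}
Let $\mu_n=\mu$, let $x_0$ be a tame edge or a tame bulk point of $\mu$, and let $\ell_n\to0$. The corresponding CLT holds if and only if
\begin{equation}\label{eq:range}
m(\ell_n)\sum_{j<n}p_j(x_0)^2\to\infty .
\end{equation}
If $\mu$ has compact support, \eqref{eq:range} follows from $n^2\ell_n\to\infty$ at the edge, and from $n\ell_n\to\infty$ in the bulk.
\end{theorem}

This is a mesoscopic counterpart of the local theorems of Eichinger, Luki\'c, Simanek and Woracek on microscopic universality \cite{ELS,ELW}. Those works use Weyl functions and weak limits of the same rescaled measures.

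\subsection{Results on Varying Weights}

Let $V$ and $\rho$ be as in the introduction, with $V$ locally H\"older continuous. Put $U(z)=\int\log|z-t|\,d\rho(t)$. Then $\rho$ has compact support and $U$ is continuous. For a suitable constant $c_V$, the function
\[
\mathcal E=V-2U-c_V
\]
is non-negative on $\R$ and vanishes on the support \cite[Chapter I]{ST}.

\begin{theorem}\label{thm:soft}
Suppose that, for some $c,\delta>0$:
\begin{enumerate}
\item[(V1)] $x_0$ is a tame edge of $\rho$;
\item[(V2)] $\rho$ is doubling on $[x_0,x_0+\delta]$, that is, adjacent subintervals of equal length have comparable mass;
\item[(V3)] $\mathcal E(x_0-t)\ge c\,\rho([x_0,x_0+t])$ for $0<t<\delta$.
\end{enumerate}
Then the edge CLT for $e^{-nV}dx$ holds whenever $\ell_n\to0$ and $n\rho([x_0,x_0+\ell_n])\to\infty$.
\end{theorem}

\subsection{Overview of the Rest of the Paper}

The fluctuations depend only on $M_n$, and $\det M_n=-1/4$. This identity gives $\det\Im M_n\le1/4$, and hence Theorem~\ref{thm:var}. Condition \eqref{eq:lower} forces equality on $\Gamma$ for every limit of $M_n$. Such a limit is reflectionless, which identifies it as $M_\Gamma$. The idea that absolute continuity leads to reflectionless limits is due to Breimesser and Pearson \cite{BP} and Remling \cite{Re11}. Here we obtain it on shrinking windows from the Cauchy--Schwarz inequality.

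Section~\ref{sec:pre} collects the tools, and Section~\ref{sec:gen} proves the general results. Sections~\ref{sec:rec}, \ref{sec:hard} and~\ref{sec:soft} treat recurrence coefficients, non-varying weights and varying weights. Section~\ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:pre}

In Sections~\ref{sec:pre} and~\ref{sec:gen} we work with $\nu_n$, so that $x_0=0$ and $\ell_n=1$. We often drop the index $n$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{The Matrix $M$}

Put
\[
d\Sigma=\phi\phi^Td\nu,\qquad \Psi(z)=\int\frac{\phi\,d\nu}{x-z}.
\]
Then $d\Lambda=(\phi(x)\wedge\phi(y))^2\,d\nu(x)\,d\nu(y)$, and for bounded $g$,
\begin{equation}\label{eq:det}
\iint g(x)g(y)\,d\Lambda=2\det\int g\,d\Sigma .
\end{equation}
For $A\in\SL$ we may replace $\phi,\Psi,\Sigma,M$ by $A\phi$, $A\Psi$, $A\Sigma A^T$, $AMA^T$. We call this a \emph{change of gauge}. It does not affect $K$ or $\Lambda$.

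\begin{lemma}\label{lem:M}
In every gauge, $\det M=-1/4$. The functions $u=\phi_1/\phi_2$ and $v=\Psi_1/\Psi_2$ satisfy $\Im u>0>\Im v$ on $\C_+$, and
\begin{equation}\label{eq:uv}
M=\frac1{v-u}\begin{pmatrix}uv&\frac{u+v}2\\ \frac{u+v}2&1\end{pmatrix},\qquad u=\frac{M_{12}-\frac12}{M_{22}},\qquad v=\frac{M_{12}+\frac12}{M_{22}}.
\end{equation}
\end{lemma}

\begin{proof}
In the original gauge, orthogonality gives
\[
\int\frac{d\Sigma}{x-z}-\phi(z)\Psi(z)^T=\int\frac{\phi(x)-\phi(z)}{x-z}\,\phi(x)^Td\nu=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
The first integral is a symmetric matrix. Hence $\Psi\wedge\phi=1$ and $M=\frac12(\phi\Psi^T+\Psi\phi^T)$. Both identities are gauge invariant. They give $\det M=-1/4$ and \eqref{eq:uv}; note that $M_{22}\neq0$, because $\Im M$ is positive definite on $\C_+$.

For real $t$, the number $(1,-t)M(1,-t)^T=(u-t)(v-t)/(v-u)$ lies in $\C_+$. So $u$ and $v$ are not real, and $\Im\frac1{u-t}<\Im\frac1{v-t}$. Integrating over $t\in\R$ gives the signs.
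\end{proof}

In particular, $M_n\to M_\Gamma$ if and only if $u_n\to-s$ and $v_n\to s$.

\begin{lemma}\label{lem:quarter}
Let $M$ be a complex symmetric $2\times2$ matrix with $\det M=-1/4$ and $\Im M>0$. There is $A\in\SL$ with $AMA^T=X+iy\,\mathrm{Id}$, where $X$ is real with eigenvalues $\pm\xi$ and $\xi^2+y^2=1/4$. In particular $\det\Im M\le1/4$, with equality only if $\Re M=0$.
\end{lemma}

\begin{proof}
Choose $A$ that makes the imaginary part scalar. The eigenvalues $\xi_1,\xi_2$ of $X$ satisfy $(\xi_1+iy)(\xi_2+iy)=-1/4$. Now take real and imaginary parts.
\end{proof}

Together with \eqref{eq:det}, this gives the basic bound
\begin{equation}\label{eq:poisson}
\iint\frac{(\Im z)^2\,d\Lambda(x,y)}{|x-z|^2|y-z|^2}=2\det\Im M(z)\le\frac12 .
\end{equation}

The function $M_\Gamma$ has spectral measure $\Sigma_\Gamma=\pi^{-1}\Im M_\Gamma(x+i0)\,dx$ and no linear term. The associated pair measure is
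\[
d\Lambda_\Gamma=\frac{x+y}{4\pi^2\sqrt{xy}}\,dx\,dy\ \text{ on }(0,\infty)^2\quad\text{(edge)},\qquad d\Lambda_\Gamma=\frac{dx\,dy}{2\pi^2}\quad\text{(bulk)}.
\]
It satisfies \eqref{eq:det} and \eqref{eq:poisson}. Inserting it in \eqref{eq:var} gives $\sigma_f^2$; at the edge, substitute $x\to x^2$ and $y\to y^2$.

\subsection{Cumulants via Characteristic Polynomials}

Let $\Pi(z)=\prod_l(z-x_l)$. The next identity is due to Strahov and Fyodorov \cite{SF}; see \cite{BOS} for general measures. We include its short proof.

\begin{lemma}\label{lem:ratio}
For distinct $z_1,\dots,z_k,w_1,\dots,w_k\in\C\setminus\R$, and in every gauge,
\[
\E\prod_{i=1}^k\frac{\Pi(z_i)}{\Pi(w_i)}=R(z,w)\prod_{i=1}^k\phi_2(z_i)\Psi_2(w_i),\qquad
R(z,w)=\frac{\det\big(\frac{v(w_j)-u(z_i)}{z_i-w_j}\big)}{\det\big(\frac1{z_i-w_j}\big)} .
\]
\end{lemma}

\begin{proof}
Form the determinant whose rows are $\big(p_0(y),\dots,p_{n-1}(y),\frac1{y-w_1},\dots,\frac1{y-w_k}\big)$ for $y=x_1,\dots,x_n,z_1,\dots,z_k$. By the Cauchy--Vandermonde identity it equals
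\[
\det\big(p_{j-1}(x_i)\big)\,\det\Big(\frac1{z_i-w_j}\Big)\prod_i\frac{\Pi(z_i)}{\Pi(w_i)}.
\]
Multiply by $\det(p_{j-1}(x_i))/n!$ and integrate in $x_1,\dots,x_n$. By Andr\'eief's identity, the result is a block determinant whose upper left block is the identity. Its Schur complement has the entries
\[
\frac1{z_i-w_j}-\int\frac{K(z_i,x)}{x-w_j}\,d\nu(x)=\frac{\Psi(w_j)\wedge\phi(z_i)}{z_i-w_j}.
\]
Here we used $\int K(z,x)\,d\nu(x)=1$ and the Christoffel--Darboux formula. Finally, $\Psi(w)\wedge\phi(z)=\Psi_2(w)\phi_2(z)(v(w)-u(z))$.
\end{proof}

We also use the following bound on the fourth cumulant, valid for every OPE and every bounded $f$ \cite[proof of Lemma 2.2]{BD14}:
\begin{equation}\label{eq:four}
|\mathcal C_4(X_f)|\le C\|f\|_\infty^2\Var X_f .
\end{equation}

\subsection{Lower Bounds by Polynomial Approximation}

For a bounded interval $I$, put
\[
D_n(I)=\pi\sqrt{2\Lambda_n(I\times I)}=2\pi\sqrt{\det\Sigma_n(I)}=\pi\inf_{A\in\SL}\int_I|A\phi|^2d\nu_n .
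\]
The last expression shows that $D_n$ is superadditive in $I$. The first shows that it scales like a length under affine changes of variable. Condition \eqref{eq:lower} says that $\liminf D_n(I)\ge|I|$.

\begin{lemma}\label{lem:cs}
For every $A\in\SL$, the measure $d\nu^A=dx/(\pi|A\phi|^2)$ has the same moments as $\nu$ up to order $2n-2$. Let $w$ be the density of the absolutely continuous part of $\nu$, and let $Q\not\equiv0$ be a non-negative polynomial of degree at most $2n-2$. Then
\begin{equation}\label{eq:cs}
D_n(I)\ge\inf_A\frac{(\int_I\sqrt w\,dx)^2}{\nu^A(I)},\qquad D_n(I)\ge\frac{(\int_I\sqrt{Qw}\,dx)^2}{\int Q\,d\nu}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the classical Bernstein--Szeg\H o formula, whose proof we recall. Let $\vartheta(x)$ be the polar angle of $A\phi(x)$, so that $K(x,x)=|A\phi|^2|\vartheta'|$. For all but one $\theta\in[0,\pi)$, the solutions of $\vartheta(x)\equiv\theta\pmod\pi$ are the zeros of a polynomial $p_n-\lambda p_{n-1}$. With weights $1/K(x,x)$, they form a quadrature that is exact up to degree $2n-2$ \cite[Chapter 1]{Ak}. Averaging these quadratures over $\theta$ gives $\nu^A$.

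For any function $Q\ge0$, the Cauchy--Schwarz inequality gives
\[
\Big(\int_I\sqrt{Qw}\,dx\Big)^2\le\pi\int_I|A\phi|^2d\nu\cdot\int_IQ\,d\nu^A.
\]
Apply this with $Q=1$ and with the given polynomial, and take the infimum over $A$.
\end{proof}

\begin{lemma}\label{lem:loc}
Suppose that for every $\varepsilon>0$ and almost every $x\in\Gamma$ the following holds. For all large $n$ there is $r\in(0,\varepsilon)$ with $D_n([x,x+r))>(1-\varepsilon)r$. Then \eqref{eq:lower} holds.
\end{lemma}

\begin{proof}
Let $I=[a,b]$. By left continuity in $r$, we may take $r$ rational. So the set $G_n$ of those $x\in[a,b-\varepsilon]$ that admit such an $r$ is a Borel set, and $|G_n|\to|I|-\varepsilon$.

Choose a compact $G\subset G_n$ with $|G|\ge|G_n|-\varepsilon$ on which $r=r(x)$ can be taken bounded away from zero. Put $y_1=\min G$ and $y_{i+1}=\min\big(G\cap[y_i+r(y_i),\infty)\big)$. This produces finitely many disjoint intervals $[y_i,y_i+r(y_i))\subset I$ that cover $G$. By superadditivity, $D_n(I)\ge(1-\varepsilon)|G|$. Now let $n\to\infty$ and then $\varepsilon\to0$.
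\end{proof}

\section{Proof of Theorems~\ref{thm:var} and~\ref{thm:crit} and Proposition~\ref{prop:sharp}}\label{sec:gen}

\subsection{Proof of Theorem~\ref{thm:var}}

Let $f$ belong to the Sobolev space $W^{2,2}(\R)$, and put $g=f^2+f'^2+f''^2$. We claim that
\begin{equation}\label{eq:pt}
\Big(\frac{f(x)-f(y)}{x-y}\Big)^2\le C\int_\R\frac{g(t)\,dt}{|x-t-i|^2\,|y-t-i|^2}.
\end{equation}
On $[x-1,x+1]$, both $f^2$ and $f'^2$ are at most $C\int_{x-1}^{x+1}g$. For $t$ in this interval, the denominator in \eqref{eq:pt} is at most $10\max(1,|x-y|^2)$. If $|x-y|\le1$, the claim follows from the mean value theorem. If $|x-y|>1$, bound the left side by $2(f(x)^2+f(y)^2)/|x-y|^2$ and use the symmetry in $x$ and $y$.

Integrate \eqref{eq:pt} against $\Lambda$ and use \eqref{eq:poisson}. This gives $\Var X_f\le C\int g$. The constant does not depend on the measure, so we may first dilate by any factor. For a block $f_j$, dilating by $2^j$ gives
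\[
\Var X_{f_j}\le C2^j\|f_j\|_{L^2}^2 .
\]
For $f\in\B$ the series $\sum f_j$ converges uniformly to $f$, and we conclude by Minkowski's inequality. (Dyadic decompositions were brought to this subject by Sosoe and Wong \cite{SW}.) \qed

\medskip
The same proof, applied to $\Lambda_\Gamma$, gives $\sigma_f\le C\|f\|_{(1)}$.

\subsection{Proof of Theorem~\ref{thm:crit}}

\subsubsection*{Step 1: (a) implies (b)}
By Theorem~\ref{thm:var} and \eqref{eq:four}, the centred statistics have bounded fourth moments. Hence their variances converge to the variance of the limit.

\subsubsection*{Step 2: (b) implies (c)}
If $f$ and $g$ have disjoint supports, the covariance of $X_f$ and $X_g$ is $-\iint f(x)g(y)(x-y)^{-2}d\Lambda_n$. By polarisation, (b) therefore gives
\begin{equation}\label{eq:vague}
\Lambda_n\to\Lambda_\Gamma\quad\text{vaguely on }\{x\ne y\}.
\end{equation}
On $\Gamma^2$ the density of $\Lambda_\Gamma$ is at least $1/(2\pi^2)$, so \eqref{eq:lower} follows. Also $\sigma_f=0$ if $f$ vanishes on $\Gamma$.

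\subsubsection*{Step 3: (c) implies (d)}
It suffices to show that every subsequence has a further subsequence along which (d) holds. By Lemma~\ref{lem:quarter}, we may choose gauges in which $M_n(i)$ is bounded. The $M_n$ are matrix Herglotz functions, so a subsequence converges locally uniformly to some $M$. We have $\det M=-1/4$, and $\Sigma_n$ converges vaguely to the spectral measure $\Sigma$ of $M$.

For a compact interval $I\subset\Gamma$, \eqref{eq:lower} gives
\[
\det\Sigma(I)\ge\limsup\det\Sigma_n(I)\ge\frac{|I|^2}{4\pi^2}.
\]
By Lebesgue differentiation, $\det\Im M(x+i0)\ge1/4$ almost everywhere on $\Gamma$. Lemma~\ref{lem:quarter} then shows that
\begin{equation}\label{eq:refl}
\Re M(x+i0)=0\quad\text{and}\quad\Im M(x+i0)>0\qquad\text{for almost every }x\in\Gamma .
\end{equation}

We identify $M$ by the usual argument for reflectionless functions. For a real vector $e\ne0$, the function $h=e^TMe$ is a non-zero Herglotz function. Its argument is a bounded harmonic function, so the boundary values of the argument determine $h$ up to a positive factor. By \eqref{eq:refl}, these values equal $\pi/2$ on $\Gamma$.

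In the bulk, $h$ is therefore an imaginary constant. So $M=iY$ on $\C_+$ with $\det Y=1/4$, and a change of gauge gives $M_\Gamma$.

At the edge, let $f\in C_c^\infty((-\infty,0))$ and $I=[1,2]$. By \eqref{eq:var},
\[
\Var X_f^{(n)}\ge c_f\iint f(x)^2\,1_I(y)\,d\Lambda_n=c_f\Tr\Big(\operatorname{adj}\Sigma_n(I)\int f^2d\Sigma_n\Big).
\]
The matrices $\Sigma_n(I)$ are bounded and their determinants stay away from zero. Hence $\int f^2d\Sigma=0$, and $\Sigma$ vanishes on $(-\infty,0)$.

So $h$ is real, analytic and strictly increasing on $(-\infty,0)$. Its argument is $\pi$ on $(-\infty,x_*)$ and $0$ on $(x_*,0)$, for some $x_*\in[-\infty,0]$. Thus $h$ is a positive multiple of $(z-x_*)/s(z)$, or of $1/s(z)$ if $x_*=-\infty$. By polarisation,
\[
sM=B_0+zB_1
\]
with real positive semidefinite matrices $B_0$ and $B_1$. Since $\det(B_0+zB_1)=z/4$, we can write $B_i=\beta_i\beta_i^T$ with $\beta_i\in\R^2$ and $\beta_1\wedge\beta_0=1/2$. A change of gauge sends $\beta_1$ to $(2^{-1/2},0)^T$ and $\beta_0$ to $(0,2^{-1/2})^T$. It therefore sends $M$ to $M_\Gamma$.

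\subsubsection*{Step 4: (d) implies (a)}
Use the gauges given by (d), so that $u_n\to-s$ and $v_n\to s$. Put $Y(w)=\sum_l(w-x_l)^{-1}=\Pi'(w)/\Pi(w)$. By Lemma~\ref{lem:ratio}, for $k\ge2$ the joint cumulant of $Y(w_1),\dots,Y(w_k)$ is
\begin{equation}\label{eq:cum}
\partial_{z_1}\cdots\partial_{z_k}\log R_n(z,w)\big|_{z=w}.
\end{equation}

The same lemma shows that $R_n$ extends analytically to $(\C\setminus\R)^{2k}$. It converges locally uniformly where the variables are distinct. By Cauchy's formula on products of disjoint circles, it converges locally uniformly everywhere. The limit $R_\infty$ satisfies $R_\infty(w,w)=\prod_i2s(w_i)\ne0$.

At the edge $z-w=s(w)^2-s(z)^2$, so
\[
\frac{s(w)+s(z)}{z-w}=\frac1{s(w)-s(z)}.
\]
Thus $R_\infty$ is a quotient of two Cauchy determinants. In the bulk, $s(w)+s(z)$ vanishes when $z$ and $w$ lie in opposite half-planes. Near $z=w$ the numerator of $R_\infty$ is then a constant times a product of two Cauchy determinants, one for each half-plane.

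In both cases $R_\infty$ is a product of factors, each of which involves at most two of the variables. Hence \eqref{eq:cum} tends to zero for $k\ge3$.

By \eqref{eq:var} and \eqref{eq:det}, the joint cumulant of $Y(z)$ and $Y(w)$ is
\[
\det\frac{M_n(z)-M_n(w)}{z-w}.
\]
It converges to the same expression for $M_\Gamma$. This proves the convergence to $\mathcal N(0,\sigma_f^2)$ for every $f$ in the real span of the functions $\Im\frac1{x-z}$, $z\in\C_+$.

This span is dense in $W^{2,2}$, because an element of $W^{-2,2}$ with vanishing Poisson integral is zero. Also $W^{2,2}$ is continuously and densely embedded in $\B$. As in \cite{BD16}, we now pass to all $f\in\B$ by approximation, using Theorem~\ref{thm:var} and $\sigma_f\le C\|f\|_{(1)}$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Let $\mathcal Y$ be the Banach space of continuous functions supported in $[1,4]$ for which the norm $\|f\|_\infty+\|f\|_{(q)}$ is finite. Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi(0)=1$, and put
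\[
\chi_N(x)=\frac1N\sum_{j=N+1}^{2N}\chi(2^jx).
\]
Then $\chi_N(0)=1$ and the support of $\chi_N$ shrinks to $0$. Young's inequality gives $\|\chi_N\|_{(q)}\le N^{1/q-1}\|\chi\|_{(1)}\to0$. Using translates of $\chi_N$, we can interpolate any signs on a finite subset of $[2,3]$ by an element of $\mathcal Y$ of norm at most $2$.

Place independent random signs on the atoms of $\nu_n$ in $[2,3]$. By \eqref{eq:var}, the average variance of the interpolating functions is at least
\[
\iint_{[2,3]^2\cap\{x\ne y\}}(x-y)^{-2}\,d\Lambda_n .
\]
This tends to infinity by \eqref{eq:vague}. By the uniform boundedness principle, some $f\in\mathcal Y$ has unbounded variances. By \eqref{eq:four} and the Paley--Zygmund inequality, its centred statistics are not tight. \qed

\section{Proof of Theorem~\ref{thm:rec} and Corollary~\ref{cor:rec}}\label{sec:rec}

\subsection{Canonical Systems}

Define $\mathsf J$ by $\alpha\wedge\beta=\alpha^T\mathsf J\beta$. A canonical system is an equation
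\[
\mathbf y'(x)=zH(x)\mathsf J\,\mathbf y(x),
\]
where $H$ is real, positive semidefinite and of trace one. For $z\in\C_+$, the quantity $\Im(\mathbf y_1\bar{\mathbf y}_2)$ is non-decreasing in $x$. We use two standard facts, the second of which is due to de Branges; see \cite[Chapters 3 and 5]{Re18}.

\begin{enumerate}
\item[(F1)] For $z\in\C_+$ there is, up to a factor, exactly one non-zero solution with $\Im(\mathbf y_1\bar{\mathbf y}_2)\le0$ on $[0,\infty)$. There is likewise exactly one with $\Im(\mathbf y_1\bar{\mathbf y}_2)\ge0$ on $(-\infty,0]$. Their ratios $\mathbf y_1(0)/\mathbf y_2(0)$ are the right and left Weyl functions.
\item[(F2)] On either half-line, the Weyl functions of $H_n$ converge locally uniformly to that of $H$ if and only if $\int_0^xH_n\to\int_0^xH$ locally uniformly. The latter also implies that solutions with convergent initial data converge.
\end{enumerate}

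Let $H_\infty$ be the system which, in the parameter $t$ given by $x=t+t^3/3$, reads
\[
\frac{d\mathbf y}{dt}=z(e\wedge\mathbf y)\,e,\qquad e(t)=(1,t)^T .
\]
The function $y=e\wedge\mathbf y$ solves $y''=-zy$, and $\mathbf y(0)=(-y'(0),y(0))^T$. Taking $y=e^{\mp st}$ shows that the right and left Weyl functions are $s$ and $-s$.

\subsection{Proof of Theorem~\ref{thm:rec}}

Rescaling replaces $e_j$ by $\sqrt{\ell_n}\,e_j$, so we may assume that $x_0=0$ and $\ell_n=1$. For a solution $(y_j)$ of the recurrence at $z$, put
\[
\mathbf y_j=a_j(y_je_{j-1}-y_{j-1}e_j).
\]
A direct computation gives
\[
e_j\wedge\mathbf y_j=y_j,\qquad \mathbf y_{j+1}=\mathbf y_j+z(e_j\wedge\mathbf y_j)\,e_j .
\]
This is exactly the evolution of a canonical system with $H=e_je_j^T/|e_j|^2$ over an interval of length $|e_j|^2$. Place these intervals one after another, with the $n$-th one starting at $0$. Call the resulting system $H_n$.

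Apply this to $p_j(z)$ and to $q_j(z)=\int p_j(x)(x-z)^{-1}d\nu_n$. Then $\mathbf p_j$ and $\mathbf q_j$ are the vectors $\phi$ and $\Psi$ of degree $j$, in the gauge given by the matrix with columns $\sqrt{a_j}\,e_{j-1}$ and $-\sqrt{a_j}\,e_j$. For $j=n$, every gauge arises from some admissible sequence. By Lemma~\ref{lem:M}, for all $j\ge1$ the ratio of the components lies in $\C_+$ for $\mathbf p_j$ and in $\C_-$ for $\mathbf q_j$.

\emph{Sufficiency.} The primitives of $H_n$ are uniformly Lipschitz. So \eqref{eq:rec} implies that the interval of definition of $H_n$ exhausts $\R$, and that $\int_0^xH_n\to\int_0^xH_\infty$ locally uniformly.

Fix $z\in\C_+$. Any limit point of $\mathbf q_n/|\mathbf q_n|$ is the initial value of a solution for $H_\infty$ with $\Im(\mathbf y_1\bar{\mathbf y}_2)\le0$ on $[0,\infty)$. By (F1), $v_n(z)\to s(z)$. In the same way $u_n(z)\to-s(z)$. The convergence is locally uniform by Montel's theorem, so condition (d) of Theorem~\ref{thm:crit} holds.

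\emph{Necessity.} Choose the admissible sequences that realise the gauges in (d). We first extend $H_n$ to all of $\R$.

At the left end, $\mathbf p_0:=\mathbf p_1-zp_0e_0=-p_0(b_0e_0+a_1e_1)$ is a real vector that does not depend on $z$. Continue $H_n$ to $-\infty$ by the orthogonal projection onto this vector. Then $\mathbf p$ continues as a constant, and $u_n$ is the left Weyl function.

If $\nu_n$ has exactly $N$ points in its support, then $\mathbf q_N=q_{N-1}(b_{N-1}e_{N-1}+a_{N-1}e_{N-2})$, and we continue $H_n$ to $+\infty$ in the same way. If the support is infinite, determinacy gives $\sum_j|e_j|^2=\infty$ by Hamburger's criterion \cite{Ak}, so no continuation is needed. In both cases $v_n$ is the right Weyl function.

By (d) and (F2), $\int_0^xH_n\to\int_0^xH_\infty$ locally uniformly. The integral of $H_\infty$ over any interval has rank two, whereas $H_n$ is a constant matrix of rank one on each of its steps. So the steps that meet a given compact set have lengths tending to zero. Let $k_n(t)$ be the index of the step containing $t+t^3/3$. Then \eqref{eq:rec} holds. \qed

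\subsection{Proof of Corollary~\ref{cor:rec}}

Write $L=L_n$. For a solution $(-1)^jY_j$ of the recurrence at $x_0$, we have
\[
a_{j+1}(Y_{j+1}-Y_j)-a_j(Y_j-Y_{j-1})=d_jY_j .
\]
We use the quasi-derivative $Z_j=(L/r_j)(Y_j-Y_{j-1})-S_jY_{j-1}$, as for Schr\"odinger operators with distributional potentials. Then
\[
\begin{pmatrix}Y_j\\Z_{j+1}\end{pmatrix}=\left[\mathrm{Id}+\frac{r_j}L\begin{pmatrix}S_j&1\\-S_j^2&-S_j\end{pmatrix}\right]\begin{pmatrix}Y_{j-1}\\Z_j\end{pmatrix}.
\]
The inverse of this transfer matrix is obtained by changing the sign of $r_j$.

By \eqref{eq:avg} and Cauchy--Schwarz, $L^{-1}\sum r_j(|S_j|+S_j^2)\to0$ over $|j-n|\le RL$, while $L^{-1}\sum r_j$ stays bounded. So setting all $S_j$ equal to zero changes the products of transfer matrices by $o(1)$. For $S_j=0$ these products are triangular, with off-diagonal entry $L^{-1}\sum r_j$.

Let $Y^1$ and $Y^2$ be the solutions with $(Y_{n-1},Z_n)=(1,0)$ and $(0,1)$. Uniformly for $|j-n|\le RL$, we obtain
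\[
Y^1_j=1+o(1),\qquad Y^2_j=(j-n)/L+o(1).
\]
The transfer matrices have determinant one, so $e_j=(-1)^j(\ell_nL)^{-1/2}(Y_j^1,Y_j^2)^T$ is admissible. It satisfies \eqref{eq:rec} with $k_n(t)=n+\lfloor tL\rfloor$.

Under \eqref{eq:unif}, take $S_n=0$. Then $r_j\to1$ and $S_j\to0$ uniformly, so \eqref{eq:avg} holds. \qed

\section{Proof of Theorems~\ref{thm:hard} and~\ref{thm:A}}\label{sec:hard}

Take $x_0=0$, and normalise $\nu_n=\mu(\ell_n\,\cdot)/m(\ell_n)$. Then \eqref{eq:range} reads $K_n(0,0)\to\infty$. Tameness implies $m(2r)\le Cm(r)$ for small $r$, and hence for all $r$. So there is $\kappa$ such that
\begin{equation}\label{eq:growth}
m(Rr)\le CR^\kappa m(r)\qquad(R\ge1,\ r>0).
\end{equation}
It suffices to argue along subsequences. We may therefore assume that $\nu_n\to w\,dx$ in total variation on compact sets, with $w>0$ almost everywhere on $\Gamma$.

\begin{lemma}\label{lem:same}
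Suppose that $K_n(y_n,y_n)\to\infty$ for some $y_n\in[-1,1]$. If the positive measures $\tilde\nu_n$ have the same moments as $\nu_n$ up to order $2n-2$, then $\tilde\nu_n\to w\,dx$ vaguely.
\end{lemma}

\begin{proof}
We may assume that $y_n\to y_*$. The polynomial $P=K_n(\cdot,y_n)/\sqrt{K_n(y_n,y_n)}$ has norm one for both measures, and its zeros are real. So for $z=y_n+i\eta$ we have $|P(z)|^2\ge K_n(y_n,y_n)$. The function $(1-P(x)^2/P(z)^2)/(x-z)$ is a polynomial in $x$ of degree at most $2n-3$. Therefore
\begin{equation}\label{eq:weyl}
\Big|\int\frac{d(\nu_n-\tilde\nu_n)}{x-y_n-i\eta}\Big|\le\frac2{|\eta|\,K_n(y_n,y_n)}\to0\qquad(\eta\ne0).
\end{equation}

Fix $k>\kappa$ and put $\chi_n(x)=\prod_{j=1}^k((x-y_n)^2+j^2)^{-1}$, with pointwise limit $\chi$. By \eqref{eq:growth}, the measures $\chi_n\nu_n$ have bounded mass. They converge vaguely to $\chi w\,dx$.

By partial fractions and \eqref{eq:weyl}, the integrals of $\chi_n$ and of $\chi_n(x)/(x-y_n-i\eta)$, $\eta>k$, against $\nu_n-\tilde\nu_n$ tend to zero. So the measures $\chi_n\tilde\nu_n$ have bounded mass. Each of their vague limit points has the same Stieltjes transform as $\chi w\,dx$ on the ray $y_*+i(k,\infty)$, and hence equals it.
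\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that $K_n(0,0)\to\infty$. By Lemma~\ref{lem:same}, $\nu_n^{A_n}\to w\,dx$ vaguely for every choice of $A_n$. The first inequality in \eqref{eq:cs} then gives
\[
\liminf D_n(I)\ge\frac{(\int_I\sqrt w\,dx)^2}{\int_Iw\,dx}.
\]
For almost every $x\in\Gamma$ and $I=[x,x+r)$, the right side is $(1-o(1))r$ as $r\to0$. So Lemma~\ref{lem:loc} gives \eqref{eq:lower}. At an edge, each compact subset of $(-\infty,0)$ is eventually free of particles. Thus condition (c) holds.

Conversely, suppose that the CLT holds. Take a smooth $f\not\equiv0$ supported in $(0,1)$, with $0\le f\le1$. The centred statistic is at least $-\E X_f^{(n)}$, and its limit is unbounded below. So $\E X_f^{(n)}\to\infty$. Since $\nu_n([0,1])\le1$, we get $\max_{[0,1]}K_n(x,x)\to\infty$, and Lemma~\ref{lem:same} applies.

Suppose that $K_n(0,0)\le C$ along a subsequence. Choose $t_n\to0$ with $K_n(t_n,t_n)\le2C$, avoiding the zeros of the $(n-1)$-th orthonormal polynomial of $\nu_n$. The quadrature from the proof of Lemma~\ref{lem:cs} with a node at $t_n$ gives that node mass at least $1/(2C)$. This contradicts Lemma~\ref{lem:same}, because $w\,dx$ has no atom. So \eqref{eq:range} holds.

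Finally, let $\mu$ have compact support. In the bulk put $y(x)=x^2$ and $\eta_n=n^{-1}$. At an edge with gap $(-\delta,0)$, put $y(x)=x(x+\delta/2)$ and $\eta_n=n^{-2}$; then $y(x)\ge\delta|x|/2$ on the support. In both cases $0\le y\le B$ on the support, for some $B$.

For odd $N$, the function
\[
F_N=\frac{\sin N\theta}{N\sin\theta},\qquad y(x)=B\sin^2\theta,
\]
is a polynomial in $x$ of degree $N-1$. It satisfies $F_N(0)=1$, and $|F_N|^2\le\min(1,B/(N^2y))$ on the support. Fix $k>\kappa$ and take $N\asymp n$ with $k(N-1)<n$. The extremal property of the Christoffel function and \eqref{eq:growth} give
\[
\Big(\sum_{j<n}p_j(0)^2\Big)^{-1}\le\int F_N^{2k}\,d\mu\le C\int(1+|x|/\eta_n)^{-k}d\mu\le Cm(\eta_n).
\]
If $\ell_n/\eta_n\to\infty$, then $m(\eta_n)/m(\ell_n)\to0$, again because $w\,dx$ has no atom. This proves \eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
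In (i) the rescaled measures converge to $(\gamma+1)x^\gamma1_{x>0}\,dx$, so $x_0$ is a tame edge. In (ii), almost every $x_0$ is a Lebesgue point of the density at which the singular part has derivative zero. If the density is positive there, $x_0$ is a tame bulk point. Now apply Theorem~\ref{thm:hard}.
\end{proof}

\section{Proof of Theorems~\ref{thm:soft} and~\ref{thm:B}}\label{sec:soft}

\subsection{Proof of Theorem~\ref{thm:soft}}

Take $x_0=0$, and decrease $\delta$ so that $\rho((-\delta,0))=0$. By (V2), there is $\theta\in(0,1)$ such that
\begin{equation}\label{eq:doub}
C^{-1}\Big(\frac{|J|}{|J'|}\Big)^{1/\theta}\le\frac{\rho(J)}{\rho(J')}\le C\Big(\frac{|J|}{|J'|}\Big)^\theta\qquad\text{for intervals }J\subset J'\subset[0,\delta].
\end{equation}
We may assume that $\theta$ is also a local H\"older exponent of $V$.

For $x$ in the support and real $|h|\le1$, we have
\[
2U(x+h)\le V(x+h)-c_V\le2U(x)+C|h|^\theta .
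\]
The principle of domination \cite[Theorem II.3.2]{ST} extends the inequality between the outer terms to all $x\in\C$. Since $U$ is the Poisson integral of its values on $\R$, it follows that
\begin{equation}\label{eq:holder}
|U(z)-U(x)|\le C|z-x|^\theta\qquad(x\in\R,\ z\in\C,\ |z-x|\le1).
\end{equation}
In particular $\rho$ has no atoms. We now verify condition (c) of Theorem~\ref{thm:crit}.

\subsubsection*{Step 1: No particles beyond the edge}

Let $Q$ have degree less than $n$ and $\int|Q|^2e^{-nV}dx=1$. Put $F=|Q|^2e^{-2nU-nc_V}$, so that $|Q|^2e^{-nV}=Fe^{-n\mathcal E}$ on $\R$. The function $\log F$ is subharmonic off the support, and $F\to0$ at infinity. So $F$ attains its maximum over $\C$ at a point $x_*$ of the support.

By \eqref{eq:holder}, $|Q(z)|\le C|Q(x_*)|$ for $|z-x_*|\le n^{-1/\theta}$. By Cauchy's estimate and the H\"older continuity of $V$, we get $|Q|^2e^{-nV}\ge cF(x_*)$ on an interval of length $cn^{-1/\theta}$. Hence $F\le Cn^{1/\theta}$ on $\C$.

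For small $d>0$, consider $G(z)=\sqrt{d|z|}\,F(z)$ on the slit disc $\{|z|<\delta\}\setminus[0,\delta)$. Seen from $-d$, the circle has harmonic measure at most $C\sqrt d$. The harmonic measure on the slit is at most $\sqrt d\,dt/(\pi\sqrt t\,(t+d))$, as one sees by taking square roots. Since $\log^+G$ is subharmonic and at most $G$,
\[
\log^+G(-d)\le\frac1\pi\int_0^\delta F\,dt+C\sqrt d\log n\le\frac1\pi+C\sqrt d\log n .
\]
Take the supremum over $Q$ and use (V3). The density of particles at $-d$ is then at most
\[
\frac Cd\exp\big(C\sqrt d\log n-cn\rho([0,d])\big).
\]

Let $d/\ell_n$ range over a compact subset of $(0,\infty)$. Then $n\rho([0,d])\to\infty$ uniformly, by \eqref{eq:doub}. If $d\le(\log n)^{-2}$, then $\sqrt d\log n\le1$. Otherwise $n\rho([0,d])\ge cn(\log n)^{-2/\theta}$. In both cases the exponent tends to $-\infty$.

So the expected number of particles in any compact subset of the rescaled negative axis tends to zero. The variance of $X_f^{(n)}$ is at most $\E X^{(n)}_{f^2}$, and the first part of (c) follows.

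\subsubsection*{Step 2: Discretising the equilibrium measure}

We use Totik's method of placing zeros at centres of mass \cite{To}. Starting at $0$, cut off consecutive intervals $I_1,\dots,I_m\subset[0,\delta]$ of $n\rho$-mass one, with $m=\lfloor n\rho([0,\delta])\rfloor$. Let $\rho_j$ be the restriction of $n\rho$ to $I_j$, and let $t_j$ be its centre of mass.

The remaining measure $\rho_*=n\rho-\sum\rho_j$ has mass $n-m$. For large $n$ it vanishes on $(-\delta,\delta/2)$. Let $\rho_*'$ consist of $n-m$ unit atoms, placed where the distribution function of $\rho_*$ first reaches $1,\dots,n-m$. Let $P$ be the monic polynomial of degree $n$ with zeros at these atoms and at the $t_j$. Then
\[
\log|P|-nU=\Delta_*+\sum_{j=1}^m\Delta_j,
\]
where
\[
\Delta_*(x)=\int\log|x-t|\,d(\rho_*'-\rho_*)(t),\qquad \Delta_j(x)=\log|x-t_j|-\int\log|x-t|\,d\rho_j(t).
\]

The distribution functions of $\rho_*$ and $\rho_*'$ differ by at most one. So $|\int g\,d(\rho_*'-\rho_*)|$ is at most the total variation of $g$ on the convex hull of the support of $\rho$. This gives
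\begin{equation}\label{eq:far}
|\Delta_*|+|\Delta_*'|\le C\ \text{ on }[-\delta/4,\delta/4],\qquad \Delta_*\le C\log n\ \text{ on }\R .
\end{equation}
For the second bound, take $g(t)=\log\max(|x-t|,r)$ with $r=n^{-1/\theta}$. Its variation is $O(\log n)$. Also $g(t)\ge\log|x-t|$, and by \eqref{eq:holder},
\[
\int\big(g(t)-\log|x-t|\big)\,d\rho_*\le n\big(U(x+ir)-U(x)\big)\le C .
\]

We turn to $\Delta_j$. By \eqref{eq:doub}, $\rho_j(J)\le C(|J|/|I_j|)^\theta$ for every interval $J$. Hence $\int\log(|I_j|/|x-t|)\,d\rho_j\le C$. Taylor's formula about $t_j$ has no linear term after integration against $\rho_j$. These two facts give, for real $x$,
\begin{equation}\label{eq:near}
e^{\Delta_j(x)}\le C\min\Big(1,\frac{|x-t_j|}{|I_j|}\Big),\qquad |\Delta_j(x)|\le\frac{|I_j|^2}{2\dist(x,I_j)^2}.
\end{equation}

Let $|j-k|\ge2$. The intervals between $I_j$ and $I_k$ carry at least a third of the mass of the convex hull of $I_j\cup I_k$. By \eqref{eq:doub}, $\dist(I_j,I_k)$ is therefore comparable to the length of that hull, and
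\[
\frac{|I_j|}{\dist(I_j,I_k)}\le C|j-k|^{-\theta},\qquad \sum_{2^i\le|j-k|<2^{i+1}}\frac{|I_j|}{\dist(I_j,I_k)}\le C\quad(i\ge1).
\]
Consequently, if $I_k$ is an interval nearest to $x\in\R$, then
\begin{equation}\label{eq:tail}
\sum_{|j-k|\ge T}|\Delta_j(x)|\le CT^{-\theta}\quad(T\ge2),\qquad\text{and hence}\qquad\sum_j\max(\Delta_j(x),0)\le C .
\end{equation}

\subsubsection*{Step 3: A microscopic lower bound}

Suppose that $y_n\downarrow0$ and $h_n\to0$ are such that $n\rho(y_n+h_n\,\cdot)$ converges vaguely to Lebesgue measure. Let $I_k$ contain $y_n$, and use the variable $\zeta=(x-t_k)/h_n$. For each fixed $i\in\mathbb Z$, the measure $\rho_{k+i}$ then converges to Lebesgue measure on $[i-\frac12,i+\frac12]$. Also $h_n\le C|I_k|\le Cn^{-\theta}$ by \eqref{eq:doub}.

The bound on $\rho_j(J)$ makes the logarithm uniformly integrable, and \eqref{eq:tail} controls the tails. So for $\zeta\notin\mathbb Z$,
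\begin{equation}\label{eq:sine}
\sum_j\Delta_j\to\sum_{i\in\mathbb Z}\Big(\log|\zeta-i|-\int_{i-1/2}^{i+1/2}\log|\zeta-t|\,dt\Big)=\log|2\sin\pi\zeta| .
\end{equation}
The last equality follows from the product formula for the sine and Stirling's formula.

Fix an integer $N\ge0$. For fixed $i\ge0$, define a polynomial of degree less than $n$ by
\[
P_i(x)=e^{nc_V/2-\Delta_*(0)}\,P(x)\prod_{l=0}^N\frac{h_n}{x-t_{k+i+l}} .
\]
It satisfies
\[
|P_i|e^{-nV/2}=\exp\Big(\sum_j\Delta_j+\Delta_*-\Delta_*(0)-\frac n2\mathcal E\Big)\prod_{l=0}^N\frac{h_n}{|x-t_{k+i+l}|}.
\]
Recall that $\mathcal E=0$ on $[0,\delta]$. By \eqref{eq:far} and \eqref{eq:sine}, the right side converges for $\zeta\notin\mathbb Z$ to $|\omega(\zeta-i)|$, where
\[
\omega(\zeta)=\frac{2\sin\pi\zeta}{\zeta(\zeta-1)\cdots(\zeta-N)} .
\]

By \eqref{eq:far}--\eqref{eq:tail}, the same expression is at most $C(1+|\zeta|)^{-N-1}$ for $|x|\le\delta/4$. For $|x|>\delta/4$ this bound holds with an extra factor $n^{C_0}$, where $C_0$ does not depend on $N$. In that region $|\zeta|\ge cn^\theta$. We fix $N$ so large that the region contributes $o(1)$ in $L^2(d\zeta)$. For an integer $R$, the polynomial $Q=\sum_{i=0}^RP_i^2$ then satisfies
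\[
Qe^{-nV}\to\Omega_R(\zeta):=\sum_{i=0}^R\omega(\zeta-i)^2\qquad\text{in }L^1(d\zeta).
\]

For large $n$, the interval $[y_n,y_n+Rh_n)$ contains the interval $1\le\zeta\le R-1$. Let $D_n^{\mu}$ denote the quantity $D_n$ for the unscaled measure $\mu_n$. The second inequality in \eqref{eq:cs}, applied in the variable $\zeta$, gives
\begin{equation}\label{eq:micro}
\liminf_{n\to\infty}\frac{D_n^\mu([y_n,y_n+Rh_n))}{Rh_n}\ge\frac{\big(\int_1^{R-1}\sqrt{\Omega_R}\,d\zeta\big)^2}{R(R+1)\|\omega\|_{L^2}^2}.
\end{equation}
The function $\omega^2$ is integrable and of exponential type $2\pi$. By Poisson summation, $\sum_{i\in\mathbb Z}\omega(\zeta-i)^2=\|\omega\|_{L^2}^2$. Hence the right side of \eqref{eq:micro} tends to $1$ as $R\to\infty$.

\subsubsection*{Step 4: Conclusion}

Put $N_n=n\rho([0,\ell_n])\to\infty$. By (V1), we may pass to a subsequence along which $n\rho(\ell_n\,\cdot)/N_n\to\psi\,dx$ in total variation on compact sets, with $\psi>0$ almost everywhere on $(0,\infty)$. We may assume that, on each compact set, the square roots of the total variation errors are summable.

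Apply the weak type inequality for the Hardy--Littlewood maximal function and the Borel--Cantelli lemma. They show that the local maximal functions of the errors tend to zero at almost every $x>0$. Let $x$ be such a point that is also a Lebesgue point of $\psi$ with $\psi(x)>0$. Then Step 3 applies with
\[
y_n=\ell_nx,\qquad h_n=\frac{\ell_n}{N_n\psi(x)} .
\]
Since $h_n/\ell_n\to0$, \eqref{eq:micro} verifies the hypothesis of Lemma~\ref{lem:loc}. So \eqref{eq:lower} holds along a subsequence of any given subsequence, and hence along the full sequence. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

A convex $V$ is locally Lipschitz, and the support of $\rho$ is an interval. We normalise it to be $[-1,1]$. Put
\[
h(x)=\int_{-1}^1\frac{V'(x)-V'(y)}{x-y}\frac{dy}{\sqrt{1-y^2}} .
\]
The classical solution of the one-interval problem \cite[Sections IV.1 and IV.3]{ST} gives, almost everywhere,
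\begin{equation}\label{eq:onecut}
\frac{d\rho}{dx}=\frac{\sqrt{1-x^2}}{2\pi^2}\,h(x)\quad(|x|<1),\qquad -\mathcal E'(x)=\frac{\sqrt{x^2-1}}{\pi}\,h(x)\quad(x<-1).
\end{equation}

Write $V'(x)-V'(y)$ as an integral of the positive measure $V''$, and substitute $\xi=(1+x)/(1-x)$. Let $\lambda$ be the image under this map of the restriction of $V''$ to $(-1,1)$. It is a non-zero finite measure on $(0,\infty)$. Integrating in $y$, we find
\begin{align*}
\frac{d\rho}{dx}&=\frac1{2\pi^2}\int g(\xi/\tau)\,d\lambda(\tau)\quad(|x|<1),\qquad g(t)=\log\Big|\frac{1+\sqrt t}{1-\sqrt t}\Big|,\\
-\mathcal E'(x)&\ge\frac2\pi\int\arctan\sqrt{|\xi|/\tau}\;d\lambda(\tau)\quad(x<-1).
\end{align*}
Since $\xi$ is a smooth coordinate near $x=-1$, we may check (V1)--(V3) in this variable. We use the elementary estimate
\begin{equation}\label{eq:g}
g(t)\asymp\min(t^{1/2},t^{-1/2})\Big(1+\log^+\frac1{|t-1|}\Big).
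\end{equation}

For (V1), consider the functions $g(\cdot/\tau)$, normalised to have integral one over $[0,1]$. They depend continuously on $\tau$ in $L^1_{\mathrm{loc}}[0,\infty)$. They converge to $\frac12t^{-1/2}$ as $\tau\to0$ and to $\frac32t^{1/2}$ as $\tau\to\infty$. So their closed convex hull is compact. By \eqref{eq:g}, its elements are bounded below on compact subsets of $(0,\infty)$. Every normalised dilation of $\int g(\cdot/\tau)\,d\lambda$ belongs to this hull, which proves (V1).

By \eqref{eq:g}, $g$ is a doubling weight on $(0,\infty)$. Dilations and positive superpositions preserve the doubling constant, so (V2) holds.

Condition (V3) follows by integrating against $\lambda$ the inequalities
\[
\int_0^rg(t/\tau)\,dt\le Cr\min\big(1,\sqrt{r/\tau}\big)\le C\int_0^r\arctan\sqrt{t/\tau}\,dt .
\]

Finally, \eqref{eq:g} gives $\rho([-1,-1+r])\ge cr^{3/2}$ for small $r$. So $n^{2/3}\ell_n\to\infty$ implies the scale condition in Theorem~\ref{thm:soft}. \qed

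\section{Examples}\label{sec:ex}

\subsection{Slowly Varying Coefficients}

Let $\ell_n=n^{-\alpha}$ with $0<\alpha<2$. We check that \cite[Theorems 2.1--2.3]{Liu} follow from \eqref{eq:unif}. In Theorem 2.1 there, $a_j-a$ and $b_j-b$ are $O(j^{-\alpha-\varepsilon})$. The weaker bound $o(j^{-\alpha})$ already gives \eqref{eq:unif}.

In Theorems 2.2 and 2.3 there, the $a_j$ are bounded above and below. The increments of $a_j$ and $b_j$ are $O(1/n)$ for $|j-n|\le n^{\alpha/2+\varepsilon}$, and $x_0=b_{n-1}-2\sqrt{a_na_{n-1}}+o(\ell_n)$. So $L_n\asymp n^{\alpha/2}$, the ratios $a_j/a_n$ tend to $1$, and
\[
d_{n-1}=o(\ell_n)-(\sqrt{a_n}-\sqrt{a_{n-1}})^2=o(\ell_n).
\]
It remains to see that the increments of $d_j/a_j$ are $o(\ell_n^{3/2})$, since summing $O(L_n)$ of them then gives $d_j=o(\ell_n)$. For $\alpha<2/3$ this is automatic. For general $\alpha$ it follows from the second additional condition of \cite[Theorem 2.3]{Liu}, divided by $a_{j-1}a_{j-2}$. The first additional condition is not needed.

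\subsection{Sharpness and Oscillating Coefficients}

Let $a_j=1$, $x_0=-2$ and $\ell_n=n^{-\alpha}$ with $0<\alpha<2$.

If $b_j=cj^{-\alpha}$ with $c\neq0$, then Corollary~\ref{cor:rec} applies at $x_0+c\ell_n$. The limiting variance at $x_0$ is therefore $\sigma^2_{f(\cdot+c)}$, and the edge CLT fails at $x_0$. So $o(\ell_n)$ cannot be weakened to $O(\ell_n)$ in \eqref{eq:unif}.

Oscillating perturbations may be much larger. If $b_j=(-1)^jj^{-\beta}$ with $\beta>\alpha/2$, then $S_j=O(n^{\alpha/2-\beta})$. So \eqref{eq:avg} holds, and with it the edge CLT.

\subsection{A Hard Edge without Regular Variation}

The weight $x^\gamma(2+\sin\log x)$ on $[0,1]$, with $\gamma>-1$, has a tame edge at $0$. So the edge CLT holds whenever $n^{-2}\ll\ell_n\ll1$. Its distribution function is not regularly varying. It thus fails the condition that characterises microscopic hard edge universality in \cite{ELW}.

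\subsection{Several Cuts and Critical Edges}

Suppose that $\rho$ has a gap to the left of $x_0$, and a density asymptotic to $ct^\kappa$ at $x_0+t$, where $\kappa\ge0$. Suppose also that $\mathcal E(x_0-t)\ge c't^{1+\kappa}$ for small $t>0$. Then Theorem~\ref{thm:soft} gives the edge CLT for $n^{-1/(1+\kappa)}\ll\ell_n\ll1$, whatever the number of cuts.

This includes the regular edges ($\kappa=\frac12$) and the critical edges ($\kappa=\frac52,\frac92,\dots$) of analytic potentials. It also includes one-cut potentials of class $C^{2+\varepsilon}$ with $h(-1)>0$ in \eqref{eq:onecut}, since $h$ is then continuous.

\subsection{From the Sine Kernel to the CLT}

Let $\nu_n$ have density $w_n$ on $\Gamma$. Suppose that for almost every $x\in\Gamma$ there are $h_n\to0$ such that, pointwise in $\zeta$ and $\zeta'$,
\[
h_n^2\,K_n(x+h_n\zeta,x+h_n\zeta')^2\,w_n(x+h_n\zeta)\,w_n(x+h_n\zeta')\to\Big(\frac{\sin\pi(\zeta-\zeta')}{\pi(\zeta-\zeta')}\Big)^2 .
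\]
Fatou's lemma gives $\liminf D_n([x,x+h_n))/h_n\ge1$, so Lemma~\ref{lem:loc} gives \eqref{eq:lower}. In the bulk the CLT follows. At an edge it follows once the expected number of particles in compact subsets of $(-\infty,0)$ tends to zero. In contrast with \cite{La}, no rate of convergence is required, and the kernel is needed only at microscopic distances.

\end{document}
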